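\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Diffusion and peak population density]{Faster diffusion lowers the peak population density in heterogeneous environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equilibrium of a diffusing population with logistic growth in a bounded heterogeneous habitat. We prove that its maximum is a strictly decreasing function of the diffusion rate, for every non-constant resource distribution and in every dimension. This answers a question arising from work of Lou and Wang. We also determine all the integral functionals of the density which decrease in every environment. In particular, the $L^p$ norm has this property if and only if $p\ge2$. In contrast, the difference between the maximum and the minimum can increase, on any domain, which disproves a conjecture of Lam, Liu and Lou. When diffusion increases unevenly across directions or locations, we find the optimal range of exponents $p$ for which the $L^p$ norm still decreases.
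\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A population which moves at random through a heterogeneous habitat carries individuals from crowded places to sparse ones. One expects its equilibrium distribution to become flatter as the movement becomes faster. It is not obvious in which sense this is true, because the individuals who move also reproduce and compete. Lou \cite{Lou2006} observed that the total biomass is not monotone in the diffusion rate, and Liang and Lou \cite{LiangLou} showed that it can have several local maxima. He and Ni \cite{HeNi2} found that the minimum of the density need not increase. On the other hand, the integral of the squared gradient of the density always decreases \cite{LiangLou}.

Does the maximum of the density decrease with the diffusion rate? This question arose in the study of a predator-prey model by Lou and Wang \cite{LouWang}, since the peak density of the prey decides whether a slowly moving predator can invade. Li and Lou \cite{LiLou} gave a positive answer for several classes of resource distributions. The general case is listed as open in the survey of Lam, Liu and Lou \cite[Section 2.1]{LLL}, who also conjecture that the difference between the maximum and the minimum decreases. To our knowledge, neither problem has been resolved since.

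We settle both problems. The maximum is always strictly decreasing, while the conjecture on the difference fails on every domain. The first fact is the endpoint of a more general one: the integral of any convex nondecreasing function of the \emph{squared} density is nonincreasing in the diffusion rate, and no other smooth function of the density has this property in all environments.

Our starting point is the work of Bouin, Legendre, Lou and Slover \cite{BLLS} on the evolution of anisotropic diffusion. The key to their analysis is the monotonicity of a function which measures the spatial variation of the equilibrium. They prove it by differentiating the equilibrium with respect to the dispersal strategy, testing the resulting equation against this derivative, and using that the equilibrium is itself a principal eigenfunction \cite[Lemma 4.3]{BLLS}. We combine this idea with a second device from \cite[Lemma 6.3]{BLLS}, a variant of an argument of He and Ni \cite{HeNi1}: divide the perturbation by the equilibrium, which removes the resource from the equation, and test against a nonlinear function of the quotient. The new ingredient is to take an exponential of the quotient. This produces an auxiliary density which satisfies a simple differential inequality, and all our monotonicity results for isotropic diffusion follow from its equation.

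The same test function applies to anisotropic diffusion. There the answer depends on how evenly the diffusion is increased. As the increase becomes less even, the range of monotone $L^p$ norms shrinks from $[2,\infty]$ to the single exponent $3$, which is the exponent used in \cite{BLLS,HeNi1}.

The failure of the conjecture has an intuitive explanation. Suppose that the habitat consists of a uniform region and a slightly poorer one whose resources are finely fragmented. The peak density lies in the uniform region and hardly responds to the diffusion rate. In the fragmented region, slow movement lets individuals stay near the rich spots, and this raises the density even between the spots. Faster movement removes this benefit, so the minimum falls more quickly than the maximum.

\subsection{Organization of the paper}
The main results are stated in Section \ref{sec:model}. Section \ref{sec:sens} derives the equations for the derivative of the steady state. We treat the maximum and the integral functionals in Section \ref{sec:mono}, the conjecture of Lam, Liu and Lou in Section \ref{sec:osc}, and anisotropic diffusion in Section \ref{sec:aniso}. Section \ref{sec:related} concerns predator invasion, other growth laws and patch models. Section \ref{sec:disc} is a short discussion, and one technical lemma is proved in the Appendix.

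\section{The models and analytical results}\label{sec:model}

Throughout, $\Omega$ is a bounded connected open subset of $\R^n$, $n\ge1$, with smooth boundary and outward unit normal $\nu$. Maxima and minima are taken over $\overline\Omega$.

\subsection{The model with isotropic diffusion}
The equilibrium density of a population with diffusion rate $d>0$ solves
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&d\Delta u+u(m-u)=0&&\text{in }\Omega,\\
&\partial_\nu u=0&&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
The resource distribution $m$ may change sign. We only assume the following.

\medskip
\noindent(A1) The function $m$ belongs to $C^\alpha(\overline\Omega)$ for some $\alpha$ in $(0,1)$, is non-constant, and is positive somewhere.
\medskip

It is classical (see \cite{CC}) that there is $d_0$ in $(0,\infty]$ such that \eqref{eq:main} has a positive solution if and only if $0<d<d_0$, and that $d_0=\infty$ when $\int_\Omega m\ge0$. This solution is unique and non-constant. We denote it by $u_d$ and set
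\[
M(d):=\max u_d .
\]
Our first result answers the question from \cite{LouWang,LiLou,LLL}.

\begin{theorem}\label{thm:max}
Suppose that {\rm(A1)} holds. Then $M$ is strictly decreasing in $(0,d_0)$. Moreover,
\begin{equation}\label{eq:pointwise}
d\,\partial_du_d<u_d\log\frac{M(d)}{u_d}\quad\text{in }\overline\Omega .
\end{equation}
\end{theorem}

Thus the density can increase with $d$ only away from the peak, at a rate limited by its distance to the peak value. We next characterize the integral quantities which decrease in every environment.

\begin{theorem}\label{thm:Phi}
Fix the domain $\Omega$ and let $\Phi$ belong to $C^2((0,\infty))$. The following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item For every $m$ satisfying {\rm(A1)}, the function $d\mapsto\int_\Omega\Phi(u_d)$ is nonincreasing.
\item The same holds for every positive non-constant $m$ in $C^\infty(\overline\Omega)$.
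\item The function $s\mapsto\Phi(\sqrt s)$ is convex and nondecreasing, that is, $g(s):=\Phi'(s)/s$ is nonnegative and nondecreasing.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Lp}
Suppose that {\rm(A1)} holds.
\begin{enumerate}[\rm(i)]
\item For $2\le p\le\infty$, the norm $\|u_d\|_{L^p(\Omega)}$ is strictly decreasing in $d$. For each $p$ in $(0,2)$, this fails for some smooth positive $m$.
\item The distance $\|m-u_d\|_{L^2(\Omega)}$ is strictly increasing in $d$.
\item For $0<t\le|\Omega|$, the quantity $\sup\{\int_Su_d^2:\ S\subset\Omega,\ |S|=t\}$ is nonincreasing in $d$.
\end{enumerate}
\end{corollary}

Statement (ii) says that the mismatch between the population and its resources grows steadily with the diffusion rate. The range of the density behaves differently, and the conjecture in \cite[Section 2.1]{LLL} is false.

\begin{theorem}\label{thm:osc}
For every domain $\Omega$, there exist a positive function $m$ in $C^\infty(\overline\Omega)$ and rates $0<d_1<d_2$ such that
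\[
\max u_{d_1}-\min u_{d_1}<\max u_{d_2}-\min u_{d_2}
\quad\text{and}\quad
\frac{\max u_{d_1}}{\min u_{d_1}}<\frac{\max u_{d_2}}{\min u_{d_2}} .
\]
\end{theorem}

\subsection{The model with anisotropic diffusion}
We now let the movement depend on direction and location, through a parameter $\theta$:
\begin{equation}\label{eq:aniso}
\left\{
\begin{aligned}
&\nabla\cdot(A_\theta(x)\nabla u)+u(m-u)=0&&\text{in }\Omega,\\
&A_\theta\nabla u\cdot\nu=0&&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}

\noindent(A2) The matrix $A_\theta(x)$ is symmetric and positive definite for $x$ in $\overline\Omega$, and $\theta\mapsto A_\theta$ is a $C^1$ map from an open interval into $C^{1,\alpha}(\overline\Omega;\R^{n\times n})$.
\medskip

We write $B_\theta:=\partial_\theta A_\theta$. We consider only values of $\theta$ for which \eqref{eq:aniso} has a positive solution, which is then unique and is denoted by $u_\theta$. Problem \eqref{eq:main} corresponds to $A_\theta=e^\theta I$ and $d=e^\theta$, and the model of \cite{BLLS} to constant diagonal matrices. For $\kappa$ in $(0,1]$, define
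\[
p_-(\kappa):=2+\Big(\frac{1-\kappa}{1+\kappa}\Big)^2,\qquad
p_+(\kappa):=2+\Big(\frac{1+\kappa}{1-\kappa}\Big)^2,
\]
with $p_+(1)=\infty$.

\begin{theorem}\label{thm:aniso}
Let $\kappa$ belong to $(0,1]$ and $p$ to $(0,\infty)$.
\begin{enumerate}[\rm(i)]
\item Suppose that {\rm(A1)} and {\rm(A2)} hold and that, at a given $\theta$, there is a constant $b>0$ such that
\begin{equation}\label{eq:pinch}
\kappa^2b\,A_\theta\le B_\theta\le b\,A_\theta\quad\text{in }\overline\Omega,
\end{equation}
in the sense of quadratic forms. If $p_-(\kappa)\le p\le p_+(\kappa)$, then $\partial_\theta\int_\Omega u_\theta^p<0$.
\item If $p<p_-(\kappa)$ or $p>p_+(\kappa)$, then on any bounded interval $\Omega$ there exist smooth positive $m$ and $A_\theta$, satisfying \eqref{eq:pinch} with $b=1$ for all $\theta$, such that $\partial_\theta\int_\Omega u_\theta^p>0$ at $\theta=0$.
\end{enumerate}
\end{theorem}

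The number $\kappa$ measures how evenly the diffusion increases. For constant matrices, any unevenness destroys the monotonicity of the maximum.

\begin{proposition}\label{prop:anisomax}
Let $n\ge2$. Suppose that {\rm(A2)} holds near $\theta=0$, that $A_\theta$ does not depend on $x$, and that $B_0$ is not a scalar multiple of $A_0$. Then, for every domain $\Omega$, there is a smooth positive $m$ such that $\max u_\theta>\max u_0$ for all small $\theta>0$.
\end{proposition}

\section{The sensitivity of the steady state}\label{sec:sens}

In this section we derive the equations satisfied by the relative derivative of the steady state. The function $m$ appears in none of them.

\subsection{The relative derivative}

\begin{lemma}\label{lem:weak}
Under {\rm(A1)} and {\rm(A2)}, the map $\theta\mapsto u_\theta$ is defined on an open set and is $C^1$ with values in $C^{2,\alpha}(\overline\Omega)$. Dropping the index $\theta$, the function $w:=\partial_\theta u/u$ satisfies
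\begin{equation}\label{eq:weak}
\int_\Omega u^2A\nabla w\cdot\nabla\eta+\int_\Omega u^3w\eta=-\int_\Omega B\nabla u\cdot\nabla(u\eta)\quad\text{for all }\eta\in H^1(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
The linearization of \eqref{eq:aniso} at $u$ sends $u\varphi$ to the pair
\[
\big(u^{-1}[\nabla\cdot(u^2A\nabla\varphi)-u^3\varphi],\ uA\nabla\varphi\cdot\nu\big).
\]
Since $u>0$ in $\overline\Omega$, it is an isomorphism from $C^{2,\alpha}(\overline\Omega)$ onto $C^\alpha(\overline\Omega)\times C^{1,\alpha}(\partial\Omega)$. The first assertion follows from the implicit function theorem and the uniqueness of positive solutions.

Differentiating the weak form of \eqref{eq:aniso} in $\theta$ and then taking the test function $u\eta$ gives
\[
\int_\Omega A\nabla(uw)\cdot\nabla(u\eta)+\int_\Omega(2u-m)u^2w\eta=-\int_\Omega B\nabla u\cdot\nabla(u\eta).
\]
Testing \eqref{eq:aniso} itself against $uw\eta$ gives
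\[
\int_\Omega A\nabla u\cdot\nabla(uw\eta)+\int_\Omega(u-m)u^2w\eta=0.
\]
The difference of these two identities is \eqref{eq:weak}.
\end{proof}

\begin{remark}
Two choices of $\eta$ recover known facts. The choice $\eta=w$ is the computation of \cite[Lemma 4.3]{BLLS}. The choice $\eta=1$ gives $\partial_\theta\int_\Omega u^3=-3\int_\Omega B\nabla u\cdot\nabla u$, so the $L^3$ norm is nonincreasing whenever $B\ge0$; compare \cite[Lemma 6.1]{BLLS}. We claim no novelty for the exponent $3$.
\end{remark}

\subsection{The auxiliary density}
For problem \eqref{eq:main}, we write $u=u_d$ and
\[
\ell:=\log u,\qquad w:=\frac{d\,\partial_du}{u},\qquad z:=\ell+w,\qquad\zeta:=e^z=ue^w .
\]
All these functions belong to $C^{2,\alpha}(\overline\Omega)$ and satisfy the Neumann condition. We also set
\[
\mathcal L\varphi:=-d\Delta\varphi-2d\nabla\ell\cdot\nabla\varphi+u\varphi .
\]
By the maximum principle, any $\varphi$ in $C^2(\overline\Omega)$ with $\partial_\nu\varphi=0$ on $\partial\Omega$ satisfies
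\begin{equation}\label{eq:mp}
\|\varphi\|_{L^\infty}\le\|\mathcal L\varphi\|_{L^\infty}/\min u .
\end{equation}

\begin{lemma}\label{lem:key}
The following identities hold in $\Omega$:
\begin{align}
\mathcal Lw&=d\,\Delta u/u,\label{eq:w}\\
\mathcal Lz&=u\ell-d|\nabla\ell|^2,\label{eq:z}\\
d\Delta\zeta&=\zeta\,\big(uw+d|\nabla w|^2\big).\label{eq:zeta}
\end{align}
\end{lemma}

\begin{proof}
Since $\Delta u/u=\Delta\ell+|\nabla\ell|^2$, the equation in \eqref{eq:main} reads $d(\Delta\ell+|\nabla\ell|^2)=u-m$. Applying the operator $d\,\partial_d$ yields
\begin{equation}\label{eq:diff}
d\big(\Delta\ell+|\nabla\ell|^2+\Delta w+2\nabla\ell\cdot\nabla w\big)=uw,
\end{equation}
which is \eqref{eq:w}. Substituting $w=z-\ell$ gives \eqref{eq:z}. Finally, $\Delta\zeta/\zeta=\Delta\ell+\Delta w+|\nabla\ell+\nabla w|^2$, so the left-hand side of \eqref{eq:diff} equals $d\Delta\zeta/\zeta-d|\nabla w|^2$. This is \eqref{eq:zeta}.
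\end{proof}

\subsection{Prescribed steady states}
As in the Appendix of \cite{BLLS}, we build examples by choosing the steady state first. Let $u$ be smooth, positive, non-constant, and constant near $\partial\Omega$. Given $d>0$, set
\begin{equation}\label{eq:prescribe}
m:=u-d\,\Delta u/u .
\end{equation}
Then $m$ satisfies (A1) and $u=u_d$. The derivative $w$ is always computed with this $m$ held fixed.

The fragmented habitat of the Introduction is described by the $2\pi$-periodic function
\[
h(y):=2\sum_{k\ge1}\frac{\rho^k}{k^2}\cos ky,\qquad\rho:=\frac9{10}.
\]
It is smooth, even and of mean zero, and $1-h''=1+2\sum_{k\ge1}\rho^k\cos ky$ is the Poisson kernel, hence positive. As $h'(y)=-2\arctan\frac{\rho\sin y}{1-\rho\cos y}$ is negative in $(0,\pi)$, we have $\min h=h(\pi)>-2\rho$. The mean value of $(h')^2$ is
\[
E:=2\sum_{k\ge1}\frac{\rho^{2k}}{k^2}>2\rho^2+\frac{\rho^4}{2}>1.94 .
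\]
Consequently,
\begin{equation}\label{eq:gap}
E+\min h>0 .
\end{equation}
Fix $K>\max h$ and a function $\chi$ in $C_c^\infty(\Omega)$ such that $0\le\chi\le1$ and $\chi=1$ on some ball. Let $C_0:=\|\Delta(K\chi+E\chi^2)\|_{L^\infty}$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:twoscale}
Fix $d>0$. For small $\eps>0$, let
\begin{equation}\label{eq:ueps}
u(x):=1+\frac{\eps^2}{d}\chi(x)\big(h(x_1/\eps)-K\big)
\end{equation}
and define $m$ by \eqref{eq:prescribe}. Then $m$ is positive for small $\eps$, and
\begin{gather}
\limsup_{\eps\to0}\big\|d\eps^{-2}w+E\chi^2+\chi\,h(x_1/\eps)\big\|_{L^\infty}\le C_0d,\label{eq:ts1}\\
\lim_{\eps\to0}d\eps^{-2}\int_\Omega w=-E\int_\Omega\chi^2 .\label{eq:ts2}
\end{gather}
\end{lemma}

\section{Monotone quantities}\label{sec:mono}

\subsection{The maximum of the density}

\begin{proof}[Proof of Theorem {\rm\ref{thm:max}}]
By \eqref{eq:z},
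\[
\mathcal L\big(z-\log M(d)\big)=u\log\frac{u}{M(d)}-d|\nabla\ell|^2\le0 ,
\]
and the right-hand side does not vanish identically because $u$ is non-constant. The strong maximum principle and the Hopf lemma give $z<\log M(d)$ in $\overline\Omega$. This is \eqref{eq:pointwise}.

If $u_d(x)=M(d)$, then \eqref{eq:pointwise} shows that $\partial_du_d(x)<0$. Hence $M(d')\ge u_{d'}(x)>M(d)$ for all $d'<d$ close to $d$. It follows that, on an interval $[d_1,d_2]\subset(0,d_0)$, the continuous function $M$ attains its maximum only at $d_1$. In particular $M(d_1)>M(d_2)$.
\end{proof}

\begin{remark}
The inequality $M(d_2)\le M(d_1)$ can also be checked directly. Let $s=d_1/d_2<1$ and $v=M(d_1)^{1-s}u_{d_1}^s$. Then $u_{d_1}\le v\le M(d_1)$, $\partial_\nu v=0$, and
\[
d_2\frac{\Delta v}{v}=d_1\frac{\Delta u_{d_1}}{u_{d_1}}-d_1(1-s)|\nabla\log u_{d_1}|^2\le u_{d_1}-m\le v-m .
\]
So $v$ is a supersolution for the rate $d_2$, and $u_{d_2}\le M(d_1)^{1-s}u_{d_1}^s$.
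\end{remark}

\subsection{Integral functionals}

\begin{lemma}\label{lem:suff}
Let $\Phi$ belong to $C^2((0,\infty))$, and suppose that $g(s)=\Phi'(s)/s$ is nonnegative and nondecreasing. Then
\begin{equation}\label{eq:dissip}
\partial_d\int_\Omega\Phi(u_d)\le-\int_\Omega g'(\zeta)|\nabla\zeta|^2-\int_\Omega\zeta g(\zeta)|\nabla w|^2\le0 .
\end{equation}
The first inequality is strict if $\Phi'$ is strictly increasing.
\end{lemma}

\begin{proof}
The function $\Phi'(s)=sg(s)$ is nondecreasing, and $\zeta-u=u(e^w-1)$ has the sign of $w$. Therefore
\begin{equation}\label{eq:swap}
\Phi'(u)\,uw\le\Phi'(\zeta)\,uw=g(\zeta)\,\zeta uw\quad\text{in }\Omega .
\end{equation}
Integrating and using \eqref{eq:zeta}, we get
\[
d\,\partial_d\int_\Omega\Phi(u_d)=\int_\Omega\Phi'(u)uw\le d\int_\Omega g(\zeta)\Delta\zeta-d\int_\Omega\zeta g(\zeta)|\nabla w|^2 .
\]
An integration by parts gives \eqref{eq:dissip}. If $\Phi'$ is strictly increasing, then \eqref{eq:swap} is strict wherever $w\ne0$. By \eqref{eq:pointwise}, this is the case near the maximum points of $u$.
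\end{proof}

\begin{lemma}\label{lem:nec}
If statement {\rm(ii)} of Theorem {\rm\ref{thm:Phi}} holds, then $g$ is nonnegative and nondecreasing.
\end{lemma}

\begin{proof}
Suppose that $g'<0$ on some open interval. Take a smooth non-constant $u$ with values in this interval and constant near $\partial\Omega$. For small $d$, the function $m$ in \eqref{eq:prescribe} is positive. The function $v:=\Delta u/u^2$ has compact support in $\Omega$, and \eqref{eq:w} gives
\[
\mathcal L(w/d-v)=d\Delta v+2d\nabla\ell\cdot\nabla v .
\]
By \eqref{eq:mp}, $w/d=v+O(d)$ uniformly. Hence, for small $d$,
\[
\partial_d\int_\Omega\Phi(u_d)=\int_\Omega g(u)\Delta u+O(d)=-\int_\Omega g'(u)|\nabla u|^2+O(d)>0,
\]
which contradicts (ii). Thus $g$ is nondecreasing.

Now fix $t>0$, and take $u$ and $m$ from Lemma \ref{lem:twoscale} with $d=1$. Then $tu$ is the steady state for the positive resource $tm$ and the rate $t$, and this scaling leaves $w$ unchanged. So (ii) gives $\int_\Omega\Phi'(tu)\,tu\,w\le0$. As $\eps\to0$, $u$ tends to $1$ uniformly and $\eps^{-2}w$ is bounded by \eqref{eq:ts1}. Dividing by $\eps^2$ and using \eqref{eq:ts2}, we find $-t\Phi'(t)E\int_\Omega\chi^2\le0$. Hence $g(t)\ge0$.
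\end{proof}

\subsection{Proofs of Theorem \ref{thm:Phi} and Corollary \ref{cor:Lp}}
In Theorem \ref{thm:Phi}, (i) clearly implies (ii). Lemma \ref{lem:nec} shows that (ii) implies (iii), and Lemma \ref{lem:suff} that (iii) implies (i).

\begin{proof}[Proof of Corollary {\rm\ref{cor:Lp}}]
For $\Phi(s)=s^p$ we have $g(s)=ps^{p-2}$. Statement (i) thus follows from Lemma \ref{lem:suff} when $2\le p<\infty$, from Theorem \ref{thm:max} when $p=\infty$, and from Lemma \ref{lem:nec} when $p<2$.

Integrating \eqref{eq:main} gives $\int_\Omega mu_d=\int_\Omega u_d^2$. Hence $\int_\Omega(m-u_d)^2=\int_\Omega m^2-\int_\Omega u_d^2$, and (ii) follows from (i).

For $k\ge0$, the function $s\mapsto(s-k)_+$ is a uniform limit of smooth convex nondecreasing functions. By Theorem \ref{thm:Phi}, $\int_\Omega(u_d^2-k)_+$ is nonincreasing in $d$. The supremum in (iii) equals $\min_{k\ge0}\big(kt+\int_\Omega(u_d^2-k)_+\big)$, so it is nonincreasing too.
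\end{proof}

\section{The difference between the maximum and the minimum}\label{sec:osc}

Inequality \eqref{eq:gap} makes the minimum decrease in the fragmented region. This is a localized form of the effect found by He and Ni \cite{HeNi2}. We compare it with the much smaller change of the maximum.

\begin{proof}[Proof of Theorem {\rm\ref{thm:osc}}]
Let $\delta:=E+\min h>0$, and fix $d_1>0$ such that $C_0d_1<\delta/4$. Take $u$ and $m$ from Lemma \ref{lem:twoscale} with $d=d_1$.

Since $h<K$, the function $u$ in \eqref{eq:ueps} attains its maximum at any point $x_+$ with $\chi(x_+)=0$. For small $\eps$, there is also a point $x_-$ at which $\chi=1$ and $h(x_1/\eps)=\min h$, and $u$ attains its minimum there. By \eqref{eq:ts1}, for small $\eps$,
\[
\big|d_1\eps^{-2}w(x_+)\big|\le\frac\delta4,\qquad\big|d_1\eps^{-2}w(x_-)+\delta\big|\le\frac\delta4 .
\]
Since $u\to1$ uniformly, we can fix $\eps$ so that $m$ is positive, $w(x_+)>w(x_-)$, and $(uw)(x_+)>(uw)(x_-)$. This means that both
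\[
d\mapsto\frac{u_d(x_+)}{u_d(x_-)}\quad\text{and}\quad d\mapsto u_d(x_+)-u_d(x_-)
\]
have a positive derivative at $d_1$. These functions are bounded above by $\max u_d/\min u_d$ and $\max u_d-\min u_d$ respectively, with equality at $d_1$. The conclusion holds for every $d_2>d_1$ close to $d_1$.
\end{proof}

\section{Uneven increase of the diffusion}\label{sec:aniso}

\subsection{Monotonicity for $p_-(\kappa)\le p\le p_+(\kappa)$}

\begin{proof}[Proof of Theorem {\rm\ref{thm:aniso}(i)}]
Set $s:=\sqrt{p-2}$ and $\lambda:=(s+1)^2/b$. The assumption on $p$ is equivalent to
\begin{equation}\label{eq:s}
|s-1|\le\kappa(s+1).
\end{equation}
We take $\eta:=u^{p-3}e^{\lambda w}$ in \eqref{eq:weak}. With $X:=\nabla\log u$ and $Y:=\lambda\nabla w$, we have
\[
\nabla\eta=\eta\big(Y+(s^2-1)X\big),\qquad\nabla(u\eta)=u\eta\big(Y+s^2X\big).
\]
Multiplying \eqref{eq:weak} by $\lambda$ therefore gives
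\begin{equation}\label{eq:Q}
\lambda\int_\Omega u^pwe^{\lambda w}=-\int_\Omega u^2\eta\,Q,
\end{equation}
where
\[
Q:=AY\cdot\big(Y+(s^2-1)X\big)+\lambda BX\cdot\big(Y+s^2X\big).
\]
At a given point, choose a basis in which the quadratic forms $A$ and $\lambda B$ have matrices $I$ and $\operatorname{diag}(t_1^2,\dots,t_n^2)$, with $t_i>0$. In this basis,
\[
Q=\sum_{i=1}^n\big[Y_i^2+(s^2+t_i^2-1)X_iY_i+s^2t_i^2X_i^2\big].
\]
By \eqref{eq:pinch} and \eqref{eq:s}, $|s-1|\le\kappa(s+1)\le t_i\le s+1$. Hence $(s-t_i)^2\le1\le(s+t_i)^2$, that is, $|s^2+t_i^2-1|\le2st_i$. Each bracket is thus nonnegative, and $Q\ge0$.

Since $w\le we^{\lambda w}$, it follows from \eqref{eq:Q} that
\[
\frac1p\,\partial_\theta\int_\Omega u^p=\int_\Omega u^pw\le\int_\Omega u^pwe^{\lambda w}\le0 .
\]
The first inequality is strict unless $w\equiv0$. In that case \eqref{eq:weak} with $\eta=1$ gives $\int_\Omega B\nabla u\cdot\nabla u=0$. As $B$ is positive definite, $u$ and then $m$ would be constant, contrary to (A1).
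\end{proof}

\subsection{Optimality of the range}
The example consists of two large regions joined by a short corridor in which movement is slow.

\begin{proof}[Proof of Theorem {\rm\ref{thm:aniso}(ii)}]
Let $a:=p-3$. The assumption means that
\begin{equation}\label{eq:a}
a<-\frac{4\kappa}{(1+\kappa)^2}\qquad\text{or}\qquad\kappa<1\ \text{ and }\ a>\frac{4\kappa}{(1-\kappa)^2}.
\end{equation}

\emph{Step 1: a quadratic inequality.} Define step functions by $(\beta,\xi)=(\kappa^2,1)$ for $y<1/2$ and $(\beta,\xi)=(1,\pm\kappa)$ for $y>1/2$. We take the upper sign in the first case of \eqref{eq:a} and the lower sign in the second. Then
\[
\int_0^1\beta\xi^2+a\int_0^1\xi\int_0^1\beta\xi=\kappa^2\pm\frac{a\kappa(1\pm\kappa)^2}{4}<0 .
\]
In both cases $\xi$ is nonincreasing and $|\xi|\le1$. Let $J:=[-\sigma,1+\sigma]$ with $\sigma>0$ small. We mollify $\beta$ and $\xi$, multiply $\xi$ by a cutoff which equals $1$ near $[0,1]$ and $0$ near $\partial J$, and take a primitive $v$ of the result. This gives smooth functions $\beta:J\to[\kappa^2,1]$ and $v:J\to\R$ such that $v'=0$ near $\partial J$, $v''\le0$ in a neighborhood of $[0,1]$, and
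\[
q:=\int_0^1\beta v'\big[v'+a(v(1)-v(0))\big]+(1+a)\int_{J\setminus[0,1]}\beta(v')^2<0 .
\]

\emph{Step 2: the profile.} Let $U:=1+\tau v$ with $\tau>0$ small. Among the functions in $H^1(J)$ equal to $U^a$ outside $(0,1)$, let $\phi$ be the unique minimizer of $\int_JU^2(\phi')^2$. Then $U^2\phi'$ is constant in $(0,1)$, so $\phi'=\tau a(v(1)-v(0))+O(\tau^2)$ there. Hence
\begin{equation}\label{eq:neg}
\int_J\beta U'(U\phi)'=\tau^2q+O(\tau^3)<0
\end{equation}
for small $\tau$. We fix such a $\tau$, with $U>0$.

\emph{Step 3: the coefficients.} Let $\omega\ge0$ be a smooth function on $J$ which vanishes exactly on $[0,1]$. For $k\ge1$, set
\[
\varrho_k:=k\omega+\frac1k,\qquad m_k:=U-\frac{U''}{\varrho_kU}.
\]
Where $U''\le0$, we have $m_k\ge U$. On the set where $U''>0$, the function $\omega$ has a positive lower bound. So $m_k>0$ for large $k$.

The change of variable $x=\int_{-\sigma}^y\varrho_k$ maps $J$ onto the closure of an interval $\Omega$. We regard all the functions above as functions of $x$, and put $m:=m_k$ and $A_\theta:=e^{\theta\beta}\varrho_k$. Then $B_\theta=\beta A_\theta$, so \eqref{eq:pinch} holds with $b=1$. Since $(A_0U_x)_x=U''/\varrho_k$, the steady state at $\theta=0$ is $U$. In the variable $y$, identity \eqref{eq:weak} becomes
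\begin{equation}\label{eq:weaky}
\int_JU^2w'\eta'+\int_J\varrho_kU^3w\eta=-\int_J\beta U'(U\eta)' .
\end{equation}

\emph{Step 4: the sign of the derivative.} Let $\phi_k$ be the minimizer in $H^1(J)$ of
\[
\mathcal E_k(\psi):=\int_JU^2(\psi')^2+\int_J\varrho_kU^3(\psi-U^a)^2 .
\]
We test its Euler--Lagrange equation against $w$ and take $\eta=\phi_k$ in \eqref{eq:weaky}. This yields
\begin{equation}\label{eq:dual}
\frac1p\,\partial_\theta\int_\Omega u_\theta^p\,dx\,\Big|_{\theta=0}=\int_J\varrho_kU^pw\,dy=-\int_J\beta U'(U\phi_k)'\,dy .
\end{equation}
We have $\mathcal E_k(\phi_k)\le\mathcal E_k(\phi)=\int_JU^2(\phi')^2+O(1/k)$. Thus $\phi_k'$ is bounded in $L^2(J)$ and $\int_J\omega(\phi_k-U^a)^2\to0$, so $\phi_k$ is bounded in $H^1(J)$. Any weak limit point $\psi$ equals $U^a$ outside $(0,1)$ and satisfies $\int_JU^2(\psi')^2\le\int_JU^2(\phi')^2$, whence $\psi=\phi$. So $\phi_k$ converges weakly to $\phi$, and by \eqref{eq:neg} the quantity in \eqref{eq:dual} is positive for large $k$.

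An affine change of $x$ multiplies $A_\theta$ by a constant, and transfers the example to any bounded interval.
\end{proof}

\subsection{The maximum for constant matrices}

\begin{proof}[Proof of Proposition {\rm\ref{prop:anisomax}}]
After a linear change of variables, we may assume that $A_0=I$. Write $B:=B_0=bI+T$, where $T\ne0$ has zero trace, and choose a unit vector $e$ with $Te\cdot e<0$.

Fix $x_0$ in $\Omega$, and let $G$ be the Neumann Green function of $1-\Delta$ with pole $x_0$. It differs from the radial fundamental solution $\Gamma(|x-x_0|)$ by a function which is smooth in $\Omega$. Using $\Gamma''+(n-1)\Gamma'/r=\Gamma$, we find that at $x=x_0+re$,
\[
\nabla\cdot(B\nabla G)=b\,\Gamma(r)+\Big(\Gamma(r)-\frac{n\Gamma'(r)}{r}\Big)Te\cdot e+O(1)\quad\text{as }r\to0 .
\]
Here $\Gamma(r)=o(r^{-n})$, while $-\Gamma'(r)/r$ is asymptotic to a positive multiple of $r^{-n}$. Hence $\nabla\cdot(B\nabla G)<0$ on some closed ball contained in $\Omega\setminus\{x_0\}$.

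Let $\psi\ge0$ be a nonzero smooth function supported in this ball. For small $\tau>0$, set $u:=1-\tau\psi$ and $m:=u-\Delta u/u=1+O(\tau)$. Then $u$ is the steady state at $\theta=0$, and $u(x_0)=1=\max u$. Since $u$ is constant near $\partial\Omega$, the derivative $\dot u:=\partial_\theta u_\theta|_{\theta=0}$ satisfies
\[
-\Delta\dot u+(2u-m)\dot u=-\tau\nabla\cdot(B\nabla\psi)\ \text{ in }\Omega,\qquad\partial_\nu\dot u=0\ \text{ on }\partial\Omega .
\]
As $2u-m=1+O(\tau)$, we obtain
\[
\dot u(x_0)=-\tau\int_\Omega\psi\,\nabla\cdot(B\nabla G)+O(\tau^2)>0
\]
for small $\tau$. Therefore $\max u_\theta\ge u_\theta(x_0)>1$ for small $\theta>0$.
\end{proof}

\section{Related models}\label{sec:related}

\subsection{Invasion by a predator}
We return to the motivation for Theorem \ref{thm:max}. Let $m$ be positive and satisfy (A1), and let $\overline m$ be its average. Consider the system
\[
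u_t=d\Delta u+u(m-u-v),\qquad v_t=D\Delta v+v(u-\gamma),
\]
with Neumann conditions, where $\gamma$ is the death rate of the predator. Predator-prey systems of this type were studied in \cite{LouWang}.

\begin{corollary}
Suppose that $\overline m<\gamma<\max m$. Then there is a unique $d^*>0$ such that $M(d^*)=\gamma$, and the following statements hold.
\begin{enumerate}[\rm(i)]
\item If $d\ge d^*$, then $(u_d,0)$ is linearly stable for every $D>0$.
\item If $d<d^*$, there is $D^*(d)$ in $(0,\infty]$ such that $(u_d,0)$ is unstable for $D<D^*(d)$ and linearly stable for $D>D^*(d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $u_d$ converges uniformly to $m$ as $d\to0$ and to $\overline m$ as $d\to\infty$; see \cite{CC,Lou2006}. By Theorem \ref{thm:max}, $d^*$ exists, is unique, and $\gamma-M(d)$ has the sign of $d-d^*$. The state $(u_d,0)$ is linearly stable if
\[
\Lambda:=\inf_{0\ne\varphi\in H^1(\Omega)}\frac{\int_\Omega\big[D|\nabla\varphi|^2+(\gamma-u_d)\varphi^2\big]}{\int_\Omega\varphi^2}
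\]
is positive, and unstable if it is negative. Since $u_d$ is non-constant, $\Lambda$ is continuous and strictly increasing in $D$, with limit $\gamma-M(d)$ as $D\to0$. Both statements follow.
\end{proof}

\subsection{Other growth laws}
In the next two results, $g$ is a nonnegative nondecreasing function in $C^1((0,\infty))$.

\begin{proposition}
Let $A$ be a smooth field of symmetric positive definite matrices on $\overline\Omega$, and let $f$ be smooth on $\overline\Omega\times(0,\infty)$ with $f_u<0$. Suppose that, for $d$ in an open interval, the problem
\[
d\,\nabla\cdot(A\nabla u)+uf(x,u)=0\ \text{ in }\Omega,\qquad A\nabla u\cdot\nu=0\ \text{ on }\partial\Omega
\]
has a non-constant solution $u_d$ which is positive in $\overline\Omega$. Then $\max u_d$ is strictly decreasing in $d$, and
\[
d\mapsto\int_\Omega\int_1^{u_d(x)}|f_u(x,s)|\,s\,g(s)\,ds\,dx
\]
is nonincreasing.
\end{proposition}

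\begin{proof}
Positive solutions are unique because $f_u<0$ (see \cite{CC}), and differentiability in $d$ follows as in Lemma \ref{lem:weak}. Put $c(x):=|f_u(x,u_d(x))|$. The computation of Lemma \ref{lem:key} now gives
\begin{gather*}
-d\,\nabla\cdot(A\nabla z)-2dA\nabla\ell\cdot\nabla z+cuz=cu\ell-dA\nabla\ell\cdot\nabla\ell,\\
d\,\nabla\cdot(A\nabla\zeta)=\zeta\big(cuw+dA\nabla w\cdot\nabla w\big),
\end{gather*}
with $A\nabla z\cdot\nu=A\nabla\zeta\cdot\nu=0$ on $\partial\Omega$. The first equation yields $z<\log\max u_d$, and we conclude as for Theorem \ref{thm:max}. Applying $d\,\partial_d$ to the double integral gives $\int_\Omega c\,g(u)u^2w$. By \eqref{eq:swap} and the second equation,
\[
\int_\Omega c\,g(u)u^2w\le\int_\Omega g(\zeta)\,\zeta cuw\le-d\int_\Omega g'(\zeta)A\nabla\zeta\cdot\nabla\zeta\le0 .\qedhere
\]
\end{proof}

\subsection{Patch models}
Let $L_{ij}\ge0$, $i\ne j$, be the rate of movement from patch $j$ to patch $i$ in a finite strongly connected network. We do not assume symmetry. Let $\pi$ be a positive vector such that $\sum_{j\ne i}L_{ij}\pi_j=\pi_i\sum_{j\ne i}L_{ji}$ for all $i$. Given $m_i>0$ and $c_i>0$, let $U=U(d)$ be the unique positive solution of
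\[
d\sum_{j\ne i}(L_{ij}U_j-L_{ji}U_i)+U_i(m_i-c_iU_i)=0 .
\]

\begin{proposition}
If $\Phi'(s)=sg(s)$, then $\sum_ic_i\pi_i^2\,\Phi(U_i/\pi_i)$ is nonincreasing in $d$. In particular, so are $\sum_ic_iU_i^2$ and $\max_iU_i/\pi_i$.
\end{proposition}

\begin{proof}
Set $u_i:=U_i/\pi_i$, $k_{ij}:=L_{ij}\pi_j$ for $i\ne j$, and $k_{ii}:=0$. Then $\sum_jk_{ij}=\sum_jk_{ji}$, and
\[
d\sum_jk_{ij}\Big(\frac{u_j}{u_i}-1\Big)=c_i\pi_i^2u_i-\pi_im_i .
\]
The Jacobian of this system in the variables $\log u_i$ is strictly diagonally dominant, so $u$ is differentiable in $d$. Let $w_i:=d\,\partial_du_i/u_i$ and $\zeta_i:=u_ie^{w_i}$. Applying $d\,\partial_d$ and using $1+t\le e^t$, we get
\[
c_i\pi_i^2u_iw_i=d\sum_jk_{ij}\Big(\frac{u_j}{u_i}(1+w_j-w_i)-1\Big)\le\frac{d}{\zeta_i}\sum_jk_{ij}(\zeta_j-\zeta_i).
\]
Let $H$ be a primitive of $g$, which is convex. By \eqref{eq:swap},
\[
\sum_ic_i\pi_i^2\Phi'(u_i)u_iw_i\le d\sum_{i,j}k_{ij}g(\zeta_i)(\zeta_j-\zeta_i)\le d\sum_{i,j}k_{ij}\big(H(\zeta_j)-H(\zeta_i)\big)=0 .
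\]
This proves the first assertion. The others follow from the choice $\Phi(s)=s^p$, with $p=2$ and, after taking $p$-th roots, with $p\to\infty$.
\end{proof}

\section{Discussions}\label{sec:disc}

We asked in which sense faster random movement flattens a population at equilibrium. It lowers the peak density in every environment. More generally, it lowers the integral of the squared density over the most crowded region of any given size. For a predator with an intermediate death rate, this gives a single threshold in the mobility of the prey, beyond which invasion is impossible.

There is no matching principle for the sparsely populated part of the habitat. The minimum can fall more quickly than the maximum, even when the resources are positive everywhere. The decrease of the peak also depends on movement being accelerated in the same proportion in all directions. Otherwise the peak may rise, although the $L^p$ norms with $p$ close enough to $3$ still decrease.

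We leave two questions open. The examples in Theorem \ref{thm:aniso}(ii) use diffusion which varies in space, and we do not know the optimal range of finite exponents for constant matrices such as those of \cite{BLLS}. The example in Theorem \ref{thm:osc} uses sharply peaked resources, and it would be interesting to find the largest bound on $\max m/\min m$ under which the conjecture of Lam, Liu and Lou holds.

\section{Appendix}

\subsection{Finely fragmented resources}

\begin{proof}[Proof of Lemma {\rm\ref{lem:twoscale}}]
The rate $d$ is fixed, and all error terms are uniform in $\overline\Omega$ as $\eps\to0$. The functions $h$, $h'$ and $h''$ are evaluated at $x_1/\eps$, and $e_1$ is the first coordinate vector. From \eqref{eq:ueps},
\[
\ell=\frac{\eps^2}{d}\chi(h-K)+O(\eps^4),\qquad
\nabla\ell=\frac{\eps}{d}\chi h'e_1+O(\eps^2),\qquad
d\Delta u=\chi h''+O(\eps).
\]
Hence $m=(1-\chi)+\chi(1-h'')+O(\eps)$. Since $1-h''$ has a positive lower bound, $m$ is positive for small $\eps$.

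By \eqref{eq:z}, the function $Z_\eps:=d\eps^{-2}z$ satisfies the Neumann condition and
\[
-d\Delta Z_\eps-2d\nabla\ell\cdot\nabla Z_\eps+uZ_\eps=R_\eps,\qquad R_\eps=\chi(h-K)-\chi^2(h')^2+O(\eps).
\]
The functions $R_\eps$ are uniformly bounded. As $h$ and $(h')^2$ are periodic with means $0$ and $E$, they converge weakly-$*$ in $L^\infty(\Omega)$ to $-K\chi-E\chi^2$.

By \eqref{eq:mp}, $Z_\eps$ is bounded in $L^\infty(\Omega)$. By the $L^q$ estimates for the Neumann problem, it is bounded in $W^{2,q}(\Omega)$ for a fixed $q>n$. Along a subsequence, it therefore converges weakly in $W^{2,q}(\Omega)$ and strongly in $C^1(\overline\Omega)$. Since $u\to1$ and $\nabla\ell\to0$ uniformly, the limit is the unique solution $Z$ of
\begin{equation}\label{eq:Z}
-d\Delta Z+Z=-K\chi-E\chi^2\ \text{ in }\Omega,\qquad\partial_\nu Z=0\ \text{ on }\partial\Omega .
\end{equation}
So the whole family converges. As $w=z-\ell$, we obtain
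\begin{equation}\label{eq:wexp}
d\eps^{-2}w=Z+K\chi-\chi h+o(1).
\end{equation}

The function $V:=Z+K\chi+E\chi^2$ satisfies the Neumann condition and
\[
-d\Delta V+V=-d\Delta(K\chi+E\chi^2).
\]
By the maximum principle, $\|V\|_{L^\infty}\le C_0d$. Together with \eqref{eq:wexp}, this gives \eqref{eq:ts1}. Integrating \eqref{eq:Z} shows that $\int_\Omega(Z+K\chi)=-E\int_\Omega\chi^2$, while $\int_\Omega\chi h\to0$. Hence \eqref{eq:wexp} also gives \eqref{eq:ts2}.
\end{proof}

\end{document}
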